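\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Pointwise convergence to initial data on manifolds]{Pointwise convergence to initial data for evolution equations on arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riemannian manifolds; heat equation; Bernstein functions; extension problem; maximal ergodic inequality; two-weight inequalities; pointwise convergence}
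\thanks{{\em Math Subject Classification} 58J35, 42B25, 35R11, 47D07.}

\begin{abstract}
Let $\Ls$ be a non-negative second order elliptic operator on a connected Riemannian manifold, on which no assumption of completeness, curvature or volume growth is made. For the heat equation associated with any Bernstein function of $\Ls$, and for the Caffarelli--Silvestre extension problem, we determine the weights $v$ such that the solution converges a.e.\ to every initial datum in $L^p(v)$, $1\le p<\infty$. This answers a question of Bruno and Papageorgiou. For the fractional heat equation and the extension problem, we also show that the local maximal operator is of weak type $(1,1)$ on the largest possible space of data, with a constant independent of the manifold and of $\Ls$. Two-weight inequalities with an explicit second weight of sharp size follow.
\end{abstract}

\maketitle

\section{Introduction}
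Suppose that an evolution equation is solved by integrating the initial datum against a positive kernel. For which weights $v$ does the solution converge almost everywhere to the datum, whenever this lies in $L^p(v)$? Hartzstein, Torrea and Viviani~\cite{HTV} found the answer for the Euclidean heat and Poisson equations, and many other operators have been treated since, see e.g.~\cite{AST,GHSTV,GHSV,ABB,C,BD,BBD}. Bruno and Papageorgiou~\cite{BP} solved the problem for the heat equation, the fractional heat equation and the Caffarelli--Silvestre extension problem on symmetric spaces of noncompact type, and asked how far their results extend to other manifolds. We prove that the characterization holds on every manifold, and for a much larger family of equations.

Let $M$ be a connected Riemannian manifold without boundary, possibly incomplete, let $\Delta$ be its positive Laplace--Beltrami operator, and let $\mu$ be a measure with smooth positive density. Consider
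\[
\Ls=\Delta+Z+V,
\]
where $Z$ is a smooth real vector field and $V$ a smooth real function. Our only hypothesis is that $\Ls$ is \emph{non-negative}, in the sense that
\begin{equation}\label{nonneg}
\Ls\varphi\ge0\quad\text{for some smooth function }\varphi>0.
\end{equation}
If $V\ge0$, one can take $\varphi=1$. Given a nonconstant Bernstein function $\Phi$ with $\Phi(0^+)=0$, and $\sigma\in(0,1)$, we study the Cauchy problems
\begin{equation}\label{Cauchy}
\begin{cases}
\partial_tu+\Phi(\Ls)u=0\\ u(\,\cdot\,,0)=f,
\end{cases}\qquad\quad
\begin{cases}
\Ls u-\frac{1-2\sigma}{t}\partial_tu-\partial_{tt}^2u=0\\ u(\,\cdot\,,0)=f.
\end{cases}
\end{equation}
The heat equation corresponds to $\Phi(z)=z$, and the fractional heat equation to $\Phi(z)=z^{\alpha/2}$, $\alpha\in(0,2)$. By the solution $u(\,\cdot\,,t)=T_tf$ we mean the one obtained by subordination to the minimal heat semigroup $\e^{-s\Ls}$. We write $\psi_t(x,y)$ for the kernel of $T_t$, and $\psi^\sharp_t(x,y)$ for that of the regularized operator $\e^{-t\Ls}T_t$; see Section~\ref{sec:Cauchy}. A \emph{weight} is a positive locally integrable function, and $L^p(v)=L^p(v\,\dd\mu)$.

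\begin{theorem}\label{intro1}
Suppose $1\le p<\infty$, let $v$ be a weight and fix $o\in M$. For either problem in~\eqref{Cauchy}, one has $\lim_{t\to0^+}T_tf=f$ $\mu$-a.e.\ for all $f\in L^p(v)$ if and only if
\begin{equation}\label{Dp}
\psi^\sharp_{t_0}(o,\cdot\,)\,v^{-\frac1p}\in L^{p'}\quad\text{for some }t_0>0.
\end{equation}
If~\eqref{Dp} holds, the convergence takes place at every Lebesgue point of $f$. If it fails, some non-negative $f\in L^p(v)$ has $T_tf(x)=\infty$ for all $x$ and $t$.

In~\eqref{Dp} one may replace $\psi^\sharp_{t_0}$ by $\psi_{t_0}$ for the extension problem and whenever $\Phi(z)/\log z\to\infty$ as $z\to\infty$; in particular, for the heat and fractional heat equations.
\end{theorem}

We denote by $\D_p$ the class of weights satisfying~\eqref{Dp}. Theorem~\ref{main} below gives further characterizations of it, by two-weight inequalities for
\[
\T_R^*f=\sup_{0<t\le R}T_t|f|.
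\]
The main theorem of~\cite{BP} is the case of three particular equations, with $M$ a symmetric space, $\Ls$ a shift of $\Delta$, and $\varphi$ the ground spherical function. The distinguished Laplacian, being conjugate to such a shift, is covered too. For general $\Phi$ the regularization in~\eqref{Dp} cannot be avoided (Remark~\ref{rem:sharp}).

The most general earlier result we know of is due to Bhimani, Biswas and Dalai~\cite{BBD}. They work on doubling metric measure spaces, and assume both a Harnack-type comparison of the kernels at different points and a domination of $\T_R^*$ in terms of the local Hardy--Littlewood maximal function. These hypotheses are then checked by means of kernel estimates, for instance on manifolds with two-sided Gaussian bounds and for nonlocal operators on $\R^n$ with weak scaling. The proofs in~\cite{BP} also rest on global kernel estimates. No such estimates are available in the generality of Theorem~\ref{intro1}, so we only ever compare the kernel with itself. For this the local parabolic Harnack inequality is enough, because it is uniform in the second variable of the heat kernel. The Hardy--Littlewood maximal function is replaced by the ergodic one. The same proof applies to all connected weighted graphs, and to all L\'evy operators on $\R^n$ with a Laplacian part.

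The method also yields a global estimate, which to our knowledge is new even on symmetric spaces.

\begin{theorem}\label{intro2}
Consider the fractional heat equation or the extension problem. There is a constant $C$, depending only on $\alpha$ or $\sigma$, such that for all $o\in M$ and $R,\lambda>0$
\begin{equation}\label{weakintro}
\lambda\int_{\{\T_R^*f>\lambda\varphi\}}\varphi\,\psi_R(o,\cdot\,)\,\dd\mu\le C\int|f|\,\psi_R(o,\cdot\,)\,\dd\mu .
\end{equation}
If $1<p<\infty$, $v\in\D_p$ and $R>0$, then $\T_R^*$ is bounded from $L^p(v)$ to $L^p(w)$ for an explicit weight $w$ such that $\varphi^{p-q}w\in\D_q$ for every $q>p$. For all $M$ and $\Ls$ there is $v\in\D_p$ for which $w$ cannot be taken in $\D_p$.
\end{theorem}

When $\varphi=1$, inequality~\eqref{weakintro} is the weak type $(1,1)$ for the measure $\psi_R(o,\cdot\,)\,\dd\mu$, whose $L^1$ space consists of all the data for which the solution is defined; moreover $w\in\bigcap_{q>p}\D_q$. The closest result is that of Garrig\'os, Hartzstein, Signes and Viviani~\cite[Theorem 1.2]{GHSV}, see also~\cite{GHSTV}. For Laguerre operators and a given $q>p$, they obtain a second weight in $\D_q$ from sharp estimates of the Poisson kernel. The main theorems of~\cite{BP,BBD} assert only that a second weight exists.

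Two classical ideas are used along the way. The control of maximal operators by ergodic averages goes back to Stein~\cite{St}, see also~\cite{SS}; we combine it with a finite-horizon form of Garsia's proof~\cite{Ga} of Hopf's inequality. The passage from $p=1$ to $p>1$ is by the method of Carleson and Jones~\cite{CJ}, which was applied to this problem in~\cite{GHSV}.

\smallskip

The paper is organized as follows. Section~\ref{sec:M} collects the local facts about parabolic equations that we need, and Section~\ref{sec:Cauchy} describes the solutions to~\eqref{Cauchy}. Section~\ref{sec:max} deals with maximal inequalities. In Section~\ref{sec:class} we introduce a class of heat kernels, for which pointwise convergence is characterized in Section~\ref{sec:pc}. In Section~\ref{sec:size} we prove Theorem~\ref{intro2}, and a counterpart for the heat equation when the Ricci curvature is bounded below.

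\section{Analysis on manifolds}\label{sec:M}

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. All functions are Borel measurable, and initial data are finite everywhere. Since most of our arguments make no use of the differentiable structure, we work in the following framework.

\begin{definition}\label{def:hk}
Let $X$ be a locally compact separable metric space with a Radon measure $\mu$ of full support. A \emph{heat kernel} on $X$ is a continuous, strictly positive function $h_s(x,y)$ on $(0,\infty)\times X\times X$ with the following properties, where $H_sf(x)=\int h_s(x,y)f(y)\,\dd\mu(y)$ and $H_0f=f$:
\begin{itemize}
\item[(K1)] $h_{s+r}(x,y)=\int h_s(x,z)h_r(z,y)\,\dd\mu(z)$;
\item[(K2)] $\lim_{s\to0^+}H_sf(x)=f(x)$ for all $f\in C_c$ and $x\in X$;
\item[(K3)] there is a continuous function $\varphi>0$ such that $H_s\varphi\le\varphi$ for all $s>0$.
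\end{itemize}
\end{definition}

Neither symmetry nor conservation of mass is required. Now let $M$ and $\Ls$ be as in the introduction, with dimension $n$ and distance $d$. Coordinate balls are understood to be relatively compact in their charts. We recall three classical facts.

First, by~\eqref{nonneg} the operator $\varphi^{-1}\Ls\varphi$ has a non-negative term of order zero. Hence the Dirichlet heat kernels of $\Ls$ on a smooth exhaustion of $M$ increase to a heat kernel $h$ in the sense of Definition~\ref{def:hk}, the \emph{minimal} one. If we set $h_s=0$ for $s\le0$, then $h$ is smooth away from $\{s=0,\ x=y\}$, and there
\begin{equation}\label{caloric}
(\partial_s+\Ls_x)\,h_s(x,y)=0.
\end{equation}
See e.g.~\cite{Az,It}. Whenever we write $X=M$, it is this heat kernel that is meant.

Second, the parabolic Harnack inequality holds locally~\cite{Mo,AS}. Let $B'\Subset B$ be concentric coordinate balls and $b>0$. There is $C$ such that every non-negative solution of $\partial_sU+\Ls U=0$ on $B\times(0,\infty)$ satisfies
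\begin{equation}\label{harnack}
U(x,s)\le U(x',s+r)\exp\Big\{C\Big(1+\frac{d(x,x')^2}{r}+\frac rs\Big)\Big\}
\end{equation}
for all $x,x'\in B'$, $s>0$ and $0<r\le b$. No upper bound on $s$ is needed, because the coefficients do not depend on time.

Third, every point has a neighborhood $\Omega$ such that, for $x,y\in\Omega$ and $0<s\le1$,
\begin{equation}\label{gauss}
C^{-1}s^{-\frac n2}\e^{-C\frac{d(x,y)^2}{s}}\le h_s(x,y)\le C+Cs^{-\frac n2}\e^{-\frac{d(x,y)^2}{Cs}}.
\end{equation}
Indeed, the Dirichlet heat kernel $h^B$ of a coordinate ball $B\Supset\Omega$ satisfies Aronson's Gaussian bounds~\cite{Ar} in $\Omega$, and $0\le h-h^B\le C$ there by~\eqref{caloric} and the maximum principle. We use~\eqref{gauss} only in Propositions~\ref{prop:leb} and~\ref{prop:sharp}.

\section{Cauchy problems and subordination}\label{sec:Cauchy}

Let $h$ be a heat kernel on $X$. Each problem in~\eqref{Cauchy} comes with a family $(\eta_t)_{t>0}$ of probability measures on $[0,\infty)$. For the first it is the convolution semigroup determined by
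\[
\int_{[0,\infty)}\e^{-zs}\,\dd\eta_t(s)=\e^{-t\Phi(z)},\qquad z>0,
\]
see~\cite[Ch.~5]{SSV}. For the second, see~\cite{ST}, it is
\[
\dd\eta_t(s)=\frac{t^{2\sigma}}{4^\sigma\Gamma(\sigma)}\,\e^{-\frac{t^2}{4s}}\,\frac{\dd s}{s^{1+\sigma}}.
\]
In both cases $\eta_t((0,\infty))>0$, the map $t\mapsto\eta_t$ is weakly continuous, and $\eta_t$ tends weakly to the Dirac mass at $0$ as $t\to0^+$. We set
\[
\psi_t(x,y)=\int_{(0,\infty)}h_s(x,y)\,\dd\eta_t(s),\qquad
\psi_t^\sharp(x,y)=\int_{[0,\infty)}h_{s+t}(x,y)\,\dd\eta_t(s),
\]
and
\[
T_tf(x)=\int_{[0,\infty)}H_sf(x)\,\dd\eta_t(s)=\eta_t(\{0\})f(x)+\int\psi_t(x,y)f(y)\,\dd\mu(y).
\]
The atom at $0$ occurs only for bounded $\Phi$, and has mass $\e^{-t\sup\Phi}$. The assertion $T_tf(x)\to f(x)$ is understood to include that $T_t|f|(x)<\infty$ for small $t$. By Fatou's lemma and weak continuity, $t\mapsto T_t|f|(x)$ is lower semicontinuous, so that $\T_R^*f$ is measurable.

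If $\Psi$ is $\psi_t(o,\cdot\,)$ or $\psi_t^\sharp(o,\cdot\,)$, then (K3) and the positivity of $h$ give
\begin{equation}\label{Psi}
\int\Psi\varphi\,\dd\mu\le\varphi(o),\qquad\inf_K\Psi>0\quad\text{for every compact }K.
\end{equation}
In particular $\Psi$ is a weight. For $f\in C_c$, the function $s\mapsto H_sf(x)$ is bounded by (K3) and continuous at $0$ by (K2), whence
\begin{equation}\label{test}
\lim_{t\to0^+}T_tf(x)=f(x),\qquad f\in C_c,\ x\in X.
\end{equation}

We call the problem \emph{regular} if it is the extension problem or if $\Phi(z)/\log z\to\infty$ as $z\to\infty$. In this case
\begin{equation}\label{moments}
\int s^{-N}\,\dd\eta_t(s)<\infty,\qquad N,t>0.
\end{equation}
This is evident for the extension problem, and otherwise the integral equals $\Gamma(N)^{-1}\int_0^\infty z^{N-1}\e^{-t\Phi(z)}\,\dd z$.

The fractional heat equation and the extension problem will be called the \emph{fractional problems}. Put $(\gamma,\tau)=(\alpha/2,t^{2/\alpha})$ for the former and $(\gamma,\tau)=(\sigma,t^2)$ for the latter. Then
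\begin{equation}\label{k}
\dd\eta_t(s)=\tau^{-1}k(s/\tau)\,\dd s,\qquad k(s)\asymp s^{-1-\gamma}\quad\text{for }s\ge1,
\end{equation}
where $k$ is continuous, positive and unimodal on $(0,\infty)$, and $k(0^+)=0$. For the one-sided stable density these properties can be found in~\cite[Ch.~2]{Z}.

For a general $\Phi$, the next lemma takes the place of estimates for $\eta_t$.

\begin{lemma}\label{lem:eta}
Suppose $0<R<t_0$. There exist $0<a<b$ and $c>0$ such that $\eta_{t_0}([a,b])>0$ and, for every $t\in(0,R]$, there is a probability measure $\kappa_t$ on $[a,b]$ with
\[
c\,\eta_t*\kappa_t\le\eta_{t_0}.
\]
\end{lemma}

\begin{proof}
Suppose first that $(\eta_t)$ is a convolution semigroup. Choose $a>0$ with $2c:=\eta_{t_0-R}([a,\infty))>0$, and then $b>a$ with $\eta_{t_0}((b,\infty))\le c$. Both $\eta_r([a,\infty))$ and $\eta_r((b,\infty))$ are nondecreasing in $r$, so $\eta_r([a,b])\ge c$ for $t_0-R\le r\le t_0$. As $\eta_{t_0}=\eta_t*\eta_{t_0-t}$, we can take for $\kappa_t$ the normalized restriction of $\eta_{t_0-t}$ to $[a,b]$.

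For the extension problem, let $\kappa_t$ be the Lebesgue measure on $[1,2]$. The density of $\eta_t*\kappa_t$ at $s$ is $\eta_t([s-2,s-1])$. It vanishes for $s\le1$, never exceeds $1$, and is at most $CR^{2\sigma}s^{-1-\sigma}$ for $s\ge3$. It is therefore bounded by a fixed multiple of the density of $\eta_{t_0}$.
\end{proof}

\section{Ergodic maximal functions}\label{sec:max}

In this section $h$ is an arbitrary heat kernel. For $R>0$ let
\[
\A_R^*f=\sup_{0<r\le R}\A_r|f|,\qquad\A_rf=\frac1r\int_0^rH_sf\,\dd s.
\]
Hopf's inequality in its usual form concerns an $L^1$ space on which the semigroup is contractive, while our data may blow up under $H_s$ in finite time. We thus need the following pointwise version, whose proof adapts~\cite{Ga}.

\begin{proposition}\label{prop:hopf}
Suppose $f\ge0$ and $R,\lambda>0$, and let $E=\{\A_R^*f>\lambda\varphi\}$. Then for all $0\le a<b<\infty$ and $x\in X$
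\[
\lambda\int_a^bH_s(\varphi\one_E)(x)\,\dd s\le\int_a^{b+R}H_sf(x)\,\dd s.
\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume $f\lesssim\varphi$. All the functions below are then bounded by multiples of $\varphi$. For a large integer $j$ put
\[
l=2^j,\quad\varepsilon=(b-a)/l,\quad m=\lfloor R/\varepsilon\rfloor,\quad Q=H_\varepsilon,\quad g=\A_\varepsilon f.
\]
The sets $E_j=\{\max_{1\le i\le m}\A_{i\varepsilon}f>\lambda\varphi\}$ increase to $E$, because $\A_rf(x)$ is continuous in $r$. Define
\[
U_0=0,\qquad U_i=(g-\lambda\varphi+QU_{i-1})^+,\quad i\ge1.
\]
By induction $U_i\ge U_{i-1}$ and, using also (K3),
\[
U_i\ge\sum_{\ell=0}^{i-1}Q^\ell(g-\lambda\varphi)\ge i\,(\A_{i\varepsilon}f-\lambda\varphi).
\]
Hence $E_j\subseteq\{U_i>0\}$ for all $i\ge m$. Moreover
\[
\lambda\varphi\one_{\{U_i>0\}}+U_i\le g+QU_{i-1},
\]
since equality holds where $U_i>0$ and the left hand side vanishes elsewhere. Apply $Q^{m+l-i}$ and sum over $1\le i\le m+l$. The terms $Q^{m+l-i}U_i$ telescope, leaving $U_{m+l}\ge0$ on the left. Discarding it, together with the indicator terms with $i\le m$, we get
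\[
\lambda\sum_{\ell=0}^{l-1}Q^\ell(\varphi\one_{E_j})\le\sum_{\ell=0}^{m+l-1}Q^\ell g\le\frac1\varepsilon\int_0^{b-a+R}H_sf\,\dd s.
\]
Now apply $H_r$ and integrate over $a<r<a+\varepsilon$. This gives
\[
\lambda\int_a^bH_s(\varphi\one_{E_j})\,\dd s\le\int_a^{b+R+\varepsilon}H_sf\,\dd s,
\]
and it remains to let $j\to\infty$.
\end{proof}

The next lemma reduces both convergence and two-weight inequalities to one scalar estimate at $p=1$. The proof of (ii) is the argument of Carleson and Jones~\cite{CJ}, cf.~\cite[\S3]{GHSV}.

\begin{lemma}\label{lem:CJ}
Let $\Psi$ and $w_0$ be weights and let $\chi>0$ be continuous. Suppose that for all $f$ and all $\lambda>0$
\begin{equation}\label{weak}
\lambda\int_{\{\T_R^*f>\lambda\chi\}}\chi\,w_0\,\dd\mu\le A\int|f|\,\Psi\,\dd\mu.
\end{equation}
Then the following holds.
\begin{itemize}
\item[(i)] $\lim_{t\to0^+}T_tf=f$ $\mu$-a.e.\ for all $f\in L^1(\Psi)$.
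\item[(ii)] Let $1<p<\infty$ and let $v$ be a weight with $\Psi v^{-1/p}\in L^{p'}$. Then $g=(\Psi/v)^{1/(p-1)}$ belongs to $L^1(\Psi)$, and $\T_R^*$ is bounded from $L^p(v)$ to $L^p(w)$, where
\begin{equation}\label{w}
w=\frac{w_0}{(\chi W)^{p-1}(1+\log W)^2},\qquad W=1+\frac{\T_R^*g}{\chi}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $f_j\in C_c$ with $\|f-f_j\|_{L^1(\Psi)}\le4^{-j}$. Then $f_j\to f$ a.e., and $\T_R^*(f-f_j)\to0$ a.e.\ by~\eqref{weak} with $\lambda=2^{-j}$ and the Borel--Cantelli lemma. By~\eqref{test}, wherever $\T_R^*f$ is finite we have
\[
\limsup_{t\to0^+}|T_tf-f|\le\T_R^*(f-f_j)+|f-f_j|
\]
for every $j$, and (i) follows.

(ii) We have $\int g\Psi\,\dd\mu=\|\Psi v^{-1/p}\|_{p'}^{p'}<\infty$. So $W$ is finite a.e.\ and $w$ is a weight. For $j\ge0$ let $X_j=\{2^j\le W<2^{j+1}\}$. If $f\ge0$, then on $X_j$
\[
\T_R^*f\le\T_R^*(f\one_{\{f>\lambda g\}})+2^{j+1}\lambda\chi,
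\]
so that by~\eqref{weak}
\[
\int_{X_j\cap\{\T_R^*f>2^{j+2}\lambda\chi\}}\chi\,w_0\,\dd\mu\le\frac{A}{2^{j+1}\lambda}\int_{\{f>\lambda g\}}f\,\Psi\,\dd\mu.
\]
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda>0$. Since $g^{1-p}\Psi=v$, we obtain
\[
2^{-j(p-1)}\int_{X_j}(\T_R^*f)^p\chi^{1-p}w_0\,\dd\mu\le2^{2p-1}p'A\int f^pv\,\dd\mu.
\]
To conclude, divide by $(1+j\log2)^2$ and sum over $j$.
\end{proof}

\section{A class of heat kernels}\label{sec:class}

\begin{definition}
A heat kernel $h$ \emph{belongs to the class $\Hc$} if, for every compact $K\subseteq X$ and all $0<a<b$, there is a constant $C$ such that for all $x,x'\in K$ and $y\in X$
\begin{itemize}
\item[(H1)] $h_s(x,y)\le C\,h_{s+r}(x',y)$ whenever $s\ge a$ and $a\le r\le b$;
\item[(H2)] $h_s(x,y)\le C\,h_r(x,y)$ whenever $0<s\le1$ and $2s\le r\le3s$.
\end{itemize}
\end{definition}

Condition (H1) is akin to~\cite[(P4)]{BP} and~\cite[Assumption 1.2(ii)]{BBD}. Here, however, nothing is asked of the subordinated kernels, and neither balls nor their volumes appear.

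\subsection{Examples}
\begin{proposition}\label{prop:ex}
The following heat kernels belong to $\Hc$:
\begin{itemize}
\item[(i)] the minimal heat kernel of $\Ls$ on $M$;
\item[(ii)] every heat kernel on a countable discrete space, in particular the minimal heat kernel of a connected weighted graph;
\item[(iii)] $h_s(x,y)=(g_s*\pi_s)(y-x)$ on $\R^n$, where $g_s$ is the Gauss--Weierstrass kernel and $\pi_s$ is the law at time $s$ of any L\'evy process.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We apply~\eqref{harnack} to $U(x,s)=h_s(x,y)$; its constant does not depend on $y$. Cover $K$ by finitely many balls $B'$, say $N$, whose union is connected. Taking $x'=x$ gives (H2). Any two points of $K$ are joined by a chain of $N$ steps, each within one of these balls, and $N$ applications of~\eqref{harnack} with time increment $r/N$ give (H1).

(ii) Compact sets are finite, and by (K1)
\[
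h_{s+r}(x',y)\ge h_r(x',x)\,\mu(\{x\})\,h_s(x,y).
\]
The factor $h_r(x',x)\mu(\{x\})$ is positive and continuous in $r$, which gives (H1). If $x'=x$, it tends to $1$ as $r\to0^+$ by (K2), which gives (H2).

(iii) Given $b>0$, there is $A$ such that $\pi_r(\{|\xi|\le A\sqrt r\})\ge1/2$ for $0<r\le b$. Indeed, if $L$ is large, then with probability at least $3/4$ no jump larger than $L$ occurs before time $b$. The process with these jumps removed has second moment $O(r)$, and Chebyshev's inequality applies. Next, from $|z-z'|^2/(s+r)\le|z|^2/s+|z'|^2/r$ we get
\[
(g_s*\pi_s)(z)\le(1+r/s)^{\frac n2}\,\e^{\frac{|z'|^2}{4r}}\,(g_{s+r}*\pi_s)(z-z').
\]
Take $z=y-x$ and $z'=x'-x+\xi$, and integrate over $|\xi|\le A\sqrt r$ with respect to $\pi_r$. This proves~\eqref{harnack} for $U(x,s)=h_s(x,y)$ and all $x,x'\in\R^n$, whence (H1) and (H2).
\end{proof}

\subsection{Comparison of kernels}
The kernel at one point and one time controls, up to its short-time part, the kernels at all points and all earlier times.

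\begin{proposition}\label{prop:comp}
Suppose $h\in\Hc$, $o\in X$ and $0<R<t_0$, and let $\Psi$ be either $\psi_{t_0}(o,\cdot\,)$ or $\psi^\sharp_{t_0}(o,\cdot\,)$. There is $\delta_0\in(0,1]$ with the following property. For every $\delta\in(0,\delta_0]$ and every compact $K$ there is $C$ such that, for all $x\in K$ and $0<t\le R$,
\begin{align}
h_s(x,\cdot\,)&\le C\,\Psi,\qquad\delta\le s\le5\delta,\label{c1}\\
\int_{[\delta,\infty)}h_s(x,\cdot\,)\,\dd\eta_t(s)&\le C\,\Psi,\label{c2}\\
\int_{[0,\infty)}h_{s+\delta}(x,\cdot\,)\,\dd\eta_t(s)&\le C\,\Psi.\label{c3}
\end{align}
\end{proposition}

\begin{proof}
Let $\vartheta=0$ in the first case and $\vartheta=t_0$ in the second. Take $a,b,c,\kappa_t$ from Lemma~\ref{lem:eta}. Then
\begin{equation}\label{lower}
\begin{split}
\Psi&\ge\int_{[a,b]}h_{r+\vartheta}(o,\cdot\,)\,\dd\eta_{t_0}(r),\\
\Psi&\ge c\iint h_{s+r+\vartheta}(o,\cdot\,)\,\dd\kappa_t(r)\,\dd\eta_t(s).
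\end{split}
\end{equation}
Put $\delta_0=\min(1,a/6)$, and apply (H1) to the set $K\cup\{o\}$ and the interval $[\delta,b+t_0]$. For all $x\in K$ and $r\in[a,b]$ we get
\begin{align*}
h_s(x,\cdot\,)&\le C\,h_{r+\vartheta}(o,\cdot\,)&&\text{if }\delta\le s\le5\delta,\\
h_s(x,\cdot\,)&\le C\,h_{s+r+\vartheta}(o,\cdot\,)&&\text{if }s\ge\delta,\\
h_{s+\delta}(x,\cdot\,)&\le C\,h_{s+r+\vartheta}(o,\cdot\,)&&\text{if }s\ge0.
\end{align*}
Inserting the first of these in the first line of~\eqref{lower} gives~\eqref{c1}. Inserting the other two in the second line gives~\eqref{c2} and~\eqref{c3}.
\end{proof}

\subsection{Classes of weights}
Fix $o\in X$. As in the introduction, $\D_p$ denotes the class of weights satisfying~\eqref{Dp}.

\begin{corollary}\label{cor:Dp}
Suppose $h\in\Hc$ and $1\le p<\infty$.
\begin{itemize}
\item[(i)] Given $x,x'\in X$ and $t_0>0$, for every sufficiently small $t$ there is $C_t$ such that
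\[
\psi_t^\sharp(x,\cdot\,)\le C_t\min\{\psi_{t_0}(x',\cdot\,),\psi^\sharp_{t_0}(x',\cdot\,)\}.
\]
In particular, $\D_p$ does not depend on $o$.
\item[(ii)] For a regular problem, $v\in\D_p$ if and only if $\psi_{t_0}(o,\cdot\,)v^{-1/p}\in L^{p'}$ for some $t_0>0$.
\item[(iii)] For a fractional problem and each fixed $t>0$,
\[
\psi_t(o,\cdot\,)\asymp\int_1^\infty h_s(o,\cdot\,)\,\frac{\dd s}{s^{1+\gamma}}.
\]
Thus any $t_0$ may be used in \emph{(ii)}, and the two fractional problems have the same class $\D_p$ when $\alpha=2\sigma$.
\end{itemize}
\end{corollary}

\begin{proof}
Statement (i) is~\eqref{c3} with $o=x'$, $R=t_0/2$ and $\delta=t$.

Suppose $0<s<\delta\le1$, and choose $j$ with $2^js\in[\delta,2\delta)$. Applying (H2) $j$ times, we find $N$ such that
\begin{equation}\label{iter}
h_s(o,\cdot\,)\le(2/s)^{N}\sup_{\delta\le r\le2\delta}h_r(o,\cdot\,),\qquad0<s<\delta.
\end{equation}
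For a regular problem, \eqref{iter}, \eqref{moments}, \eqref{c1} and~\eqref{c2} give $\psi_{t_0/2}(o,\cdot\,)\lesssim\psi^\sharp_{t_0}(o,\cdot\,)$. Together with (i), this proves (ii).

In (iii), the contribution of $s\ge1$ to $\psi_t(o,\cdot\,)$ is comparable to the right hand side by~\eqref{k}. By~\eqref{iter} with $\delta=1$, \eqref{moments} and (H1), the contribution of $s<1$ is at most $C\int_3^4h_r(o,\cdot\,)\,\dd r$.
\end{proof}

\begin{remark}\label{rem:sharp}
Statement (ii) fails for general $\Phi$. Take $\Ls=\Delta$ on $\R^n$ and $\Phi(z)=\log(1+\log(1+z))$. By Plancherel's theorem the weight $v=1$ lies in $\D_2$, but $\psi_t(o,\cdot\,)\notin L^2$ for every $t>0$.
\end{remark}

\section{Pointwise convergence}\label{sec:pc}

The first two results of this section concern individual data. They show that if $T_{t_0}|f|(o)$ is finite for a single pair $(o,t_0)$, then the solution converges to $f$.

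\begin{proposition}\label{prop:weak}
Let $h$, $R$ and $\Psi$ be as in Proposition~\ref{prop:comp}. There is a weight $w_0$ such that $\T_R^*$ is bounded from $L^1(\Psi)$ to $L^{1,\infty}(w_0)$. Consequently, $T_tf\to f$ $\mu$-a.e.\ for all $f\in L^1(\Psi)$.
\end{proposition}

\begin{proof}
Let $f\ge0$ and $\delta=\delta_0$, and fix a compact set $K$. By (H2), on $K$ we have
\[
H_sf\lesssim\frac1s\int_{2s}^{3s}H_rf\,\dd r\le3\,\A^*_{3\delta}f,\qquad0<s<\delta.
\]
Split the integral defining $T_tf$ according as $s=0$, $0<s<\delta$ or $s\ge\delta$. By~\eqref{c2},
\begin{equation}\label{dom}
\T_R^*f\lesssim f+\A_{3\delta}^*f+\|f\|_{L^1(\Psi)}\qquad\text{on }K.
\end{equation}
Proposition~\ref{prop:hopf} at the point $o$, followed by~\eqref{c1}, gives
\[
\lambda\int_{\{\A^*_{3\delta}f>\lambda\varphi\}}\varphi(y)\int_\delta^{2\delta}h_s(o,y)\,\dd s\,\dd\mu(y)\le\int_\delta^{5\delta}H_sf(o)\,\dd s\lesssim\|f\|_{L^1(\Psi)}.
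\]
On $K$ one has $\varphi\asymp1$, while the inner integral and $\Psi$ are bounded below. So each term on the right of~\eqref{dom} satisfies a weak type estimate on $K$, and
\[
\lambda\,\mu(\{x\in K:\T_R^*f(x)>\lambda\})\le C_K\|f\|_{L^1(\Psi)},\qquad\lambda>0.
\]
Cover $X$ by compact sets $K_j$, $j\ge1$, and put $w_0=\sum_j2^{-j}(1+C_{K_j})^{-1}\one_{K_j}$. Then~\eqref{weak} holds with $\chi=1$, and Lemma~\ref{lem:CJ}(i) gives the last assertion.
\end{proof}

On a manifold the exceptional set can be located. Recall that $L^1(\Psi)\subseteq L^1_{\mathrm{loc}}$ by~\eqref{Psi}, and that $x$ is a Lebesgue point of $f$ if $r^{-n}\int_{B(x,r)}|f-f(x)|\,\dd\mu\to0$ as $r\to0^+$.

\begin{proposition}\label{prop:leb}
Suppose $X=M$, and let $\Psi$ be as in Proposition~\ref{prop:comp}. If $f\in L^1(\Psi)$, then $T_tf(x)\to f(x)$ at every Lebesgue point $x$ of $f$.
\end{proposition}

\begin{proof}
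Take $\zeta\in C_c$ equal to $1$ near $x$, and let $F=|f-f(x)\zeta|\in L^1(\Psi)$. By~\eqref{test} it suffices to prove that $T_tF(x)\to0$.

Let $\Omega$ be a neighborhood of $x$ as in~\eqref{gauss}. Given $\varepsilon>0$, choose a ball $B=B(x,\rho)\subseteq\Omega$, with $\rho\le1$, such that $\int_{B(x,r)}F\,\dd\mu\le\varepsilon r^n$ for $r\le\rho$. The upper bound in~\eqref{gauss}, summed over dyadic annuli, gives $H_s(F\one_B)(x)\le C_0\varepsilon$ for $0<s\le1$, with $C_0$ independent of $\varepsilon$. Let $\delta=\delta_0$. Since $F(x)=0$,
\[
T_tF(x)\le C_0\varepsilon+\int G_tF\,\dd\mu,
\]
where
\[
G_t=\one_{M\setminus B}\int_{(0,\delta)}h_s(x,\cdot\,)\,\dd\eta_t(s)+\int_{[\delta,\infty)}h_s(x,\cdot\,)\,\dd\eta_t(s).
\]
If $y\notin B$, then by~\eqref{caloric} the function $U(z,s)=h_{s-1}(z,y)$ is a non-negative solution on $B\times(0,\infty)$. Hence~\eqref{harnack} yields $h_s(x,y)\lesssim h_{2\delta}(x,y)$, uniformly for $0<s<\delta$ and $y\notin B$. By~\eqref{c1} and~\eqref{c2}, there is then $C_1$ such that $G_t\le C_1\Psi$ for all $t\le R$.

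Next take $\zeta_1\in C_c$ supported in $B$, with $0\le\zeta_1\le1=\zeta_1(x)$. By (K3) we have $H_s(\varphi\one_{M\setminus B})\le\varphi-H_s(\zeta_1\varphi)$, whence
\[
\int G_t\varphi\,\dd\mu\le\varphi(x)-T_t(\zeta_1\varphi)(x)+\varphi(x)\,\eta_t([\delta,\infty)).
\]
The right hand side tends to $0$ as $t\to0^+$, by~\eqref{test}. Finally, for every $N>0$
\[
\int G_tF\,\dd\mu\le N\int G_t\varphi\,\dd\mu+C_1\int_{\{F>N\varphi\}}F\,\Psi\,\dd\mu.
\]
Letting $t\to0^+$ and then $N\to\infty$, we get $\limsup_{t\to0^+}T_tF(x)\le C_0\varepsilon$.
\end{proof}

We can now state the full form of our main result.

\begin{theorem}\label{main}
Suppose $h\in\Hc$ and $1\le p<\infty$, and let $v$ be a weight. For either problem in~\eqref{Cauchy}, the following are equivalent.
\begin{enumerate}
\item For some $R>0$ and some weight $w$, the operator $\T_R^*$ maps $L^p(v)$ boundedly into $L^p(w)$ if $p>1$, and into $L^{1,\infty}(w)$ if $p=1$.
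\item For some $R>0$ and some weight $w$, the operator $\T_R^*$ maps $L^p(v)$ boundedly into $L^{p,\infty}(w)$.
\item $\lim_{t\to0^+}T_tf=f$ $\mu$-a.e.\ for all $f\in L^p(v)$.
\item For each $f\in L^p(v)$ there are $x\in X$ and $t>0$ such that $T_t|f|(x)<\infty$.
\item $v\in\D_p$.
\end{enumerate}
If $\Psi v^{-1/p}\in L^{p'}$, where $\Psi$ is $\psi_{t_0}(o,\cdot\,)$ or $\psi^\sharp_{t_0}(o,\cdot\,)$, then every $R<t_0$ is admissible in \emph{(1)}.
\end{theorem}

\begin{proof}
Clearly $(1)\Rightarrow(2)\Rightarrow(4)$ and $(3)\Rightarrow(4)$.

Let $\Psi$ be as in the last assertion and $R<t_0$. By H\"older's inequality $L^p(v)$ embeds continuously in $L^1(\Psi)$. So Proposition~\ref{prop:weak} gives (3), and also (1) if $p=1$. If $p>1$, then (1) follows from Proposition~\ref{prop:weak} and Lemma~\ref{lem:CJ}(ii) with $\chi=1$. In particular (5) implies (1) and (3).

It remains to prove $(4)\Rightarrow(5)$. If $v\notin\D_p$, then $\psi^\sharp_{1/j}(o,\cdot\,)v^{-1/p}\notin L^{p'}$ for all $j\ge1$. By the converse of H\"older's inequality, there are $f_j\ge0$ with
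\[
\|f_j\|_{L^p(v)}\le2^{-j},\qquad\int\psi^\sharp_{1/j}(o,\cdot\,)f_j\,\dd\mu=\infty.
\]
Let $f=\sum_jf_j\in L^p(v)$. Given any $x$ and $t$, Corollary~\ref{cor:Dp}(i) provides $j$ such that $\psi^\sharp_{1/j}(o,\cdot\,)\lesssim\psi_t(x,\cdot\,)$. Therefore $T_tf(x)=\infty$ for all $x$ and $t$, and (4) fails.
\end{proof}

Theorem~\ref{intro1} follows from Theorem~\ref{main}, Propositions~\ref{prop:ex}(i) and~\ref{prop:leb}, and Corollary~\ref{cor:Dp}(ii).

\begin{remark}
Condition (H2) cannot be dropped from Theorem~\ref{main}, as a variant of Littlewood's example on tangential limits~\cite{Li} shows. Let $q_s(z)=s^{-2}q_1(z/s^2)\asymp s(s^2+|z|)^{-3/2}$ be the symmetric stable density of index $1/2$ on $\R$. The heat kernel $h_s(x,y)=q_s(y-x-s)$ satisfies (H1), and for its heat equation $1\in\D_p$. Let
\[
E=\bigcup_{j\ge j_0}\{y\in[0,3]:\operatorname{dist}(y,2^{-j}\mathbb Z)<4^{-j}\},
\]
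with $j_0$ so large that $|E|<1$. For $x\in[1,2]$ and $j\ge j_0$, choose $s_j\in(0,2^{-j}]$ with $x+s_j\in2^{-j}\mathbb Z$. Then $H_{s_j}\one_E(x)\ge\int_{-1}^1q_1(z)\,\dd z>0$. Thus convergence to $\one_E$ fails on $[1,2]\setminus E$, which has positive measure.
\end{remark}

\section{Maximal inequalities and the size of the second weight}\label{sec:size}

The weight $w_0$ in Proposition~\ref{prop:weak} was built from an exhaustion, and we have no control on it at infinity. For the fractional problems one can do much better, and no Harnack inequality is needed.

\begin{theorem}\label{teo:weak}
Let $h$ be any heat kernel on $X$, and consider a fractional problem. Then~\eqref{weakintro} holds for all $o\in X$ and $R,\lambda>0$, with $C$ depending only on $\alpha$ or $\sigma$. In particular, $T_tf\to f$ $\mu$-a.e.\ as soon as $T_R|f|(o)<\infty$ for one pair $(o,R)$.
\end{theorem}

\begin{proof}
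All constants in this proof depend only on the function $k$ in~\eqref{k}. For $c>0$, the function $h_{cs}$ is a heat kernel with the same $\varphi$, so we may assume $R=1$. Let $f\ge0$. We have to show that
\[
\lambda\,T_1(\varphi\one_{\{\T_1^*f>\lambda\varphi\}})\lesssim T_1f.
\]
If $t\le1$, then $\tau\le1$ and the density of $\eta_t$ is at most a constant times $\tau^{-1}(1+s/\tau)^{-1-\gamma}$. The latter function is decreasing, has integral $1/\gamma$, and does not exceed $s^{-1-\gamma}$. Using the first two properties on $(0,1)$ and the third on $(1,\infty)$, we get
\[
\T_1^*f\lesssim\A_1^*f+Jf,\qquad Jf=\int_0^\infty\beta(s)H_sf\,\dd s,\quad\beta(s)=s^{-1-\gamma}\one_{(1,\infty)}(s).
\]
It is enough to treat the two terms separately.

The convolution $k*\beta$ vanishes on $(0,1]$ and is $O(s^{-1-\gamma})$ on $(1,\infty)$. Hence $k*\beta\lesssim k$, and
\[
\lambda\,T_1(\varphi\one_{\{Jf>\lambda\varphi\}})\le T_1Jf=\int_0^\infty(k*\beta)(s)H_sf\,\dd s\lesssim T_1f.
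\]

Now let $E=\{\A_1^*f>\lambda\varphi\}$, and set $k_+(s)=\sup\{k(r):r>0,\ s-1\le r\le s\}$. To the left of a mode of $k$ we have $k_+=k$. To its right we have $k_+(s)\lesssim(1+s)^{-1-\gamma}\lesssim k(s)$. Thus $k_+\lesssim k$. For $0<\theta<\max k$, the set $\{k>\theta\}$ is a bounded interval $(a_\theta,b_\theta)$, and $(a_\theta,b_\theta+1)\subseteq\{k_+>\theta\}$. By Proposition~\ref{prop:hopf},
\begin{align*}
\lambda\,T_1(\varphi\one_E)&=\lambda\int_0^{\max k}\int_{a_\theta}^{b_\theta}H_s(\varphi\one_E)\,\dd s\,\dd\theta\\
&\le\int_0^{\max k}\int_{a_\theta}^{b_\theta+1}H_sf\,\dd s\,\dd\theta\le\int_0^\infty k_+(s)H_sf\,\dd s\lesssim T_1f.
\end{align*}
This proves~\eqref{weakintro}. The last assertion follows from Lemma~\ref{lem:CJ}(i).
\end{proof}

For the heat equation we shall assume that (H2) holds \emph{uniformly}, that is, with one constant for all $x\in X$. By the Li--Yau Harnack inequality~\cite{LY}, this is so for $\Delta$ on a complete manifold whose Ricci curvature is bounded below. The property is unaffected by adding a constant to the operator or conjugating it by a positive function. It therefore holds for all the operators in~\cite{BP}.

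\begin{theorem}\label{teo:size}
Suppose $h\in\Hc$, $1<p<\infty$ and $v\in\D_p$. Consider either
\begin{itemize}
\item[(a)] a fractional problem, and any $R>0$; or
\item[(b)] the heat equation, with \emph{(H2)} holding uniformly, and $R$ small enough.
\end{itemize}
Then $\T_R^*$ is bounded from $L^p(v)$ to $L^p(w)$ for a weight $w$ of the form~\eqref{w} such that $\varphi^{p-q}w\in\D_q$ for every $q>p$.
\end{theorem}

\begin{proof}
In case (a) let $\Psi=w_0=\psi_R(o,\cdot\,)$. Then $\Psi v^{-1/p}\in L^{p'}$ by Corollary~\ref{cor:Dp}(iii), and~\eqref{weak} holds with $\chi=\varphi$ by Theorem~\ref{teo:weak}.

In case (b), by Corollary~\ref{cor:Dp}(ii) we can choose $\Psi=h_{t_0}(o,\cdot\,)$ with $\Psi v^{-1/p}\in L^{p'}$. Let $R\le\min(1,t_0/6)$ and $w_0=h_{R/2}(o,\cdot\,)$. Since (H2) is uniform, $\T_R^*f\lesssim\A^*_{3R}f$ on all of $X$. By (H1), $w_0\lesssim h_s(o,\cdot\,)\lesssim\Psi$ for $R\le s\le5R$. So Proposition~\ref{prop:hopf}, applied at $o$ to $\A_{3R}^*$ with $a=R$ and $b=2R$, again gives~\eqref{weak} with $\chi=\varphi$.

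In both cases let $w$ and $W$ be given by~\eqref{w} with $\chi=\varphi$. The boundedness of $\T_R^*$ is Lemma~\ref{lem:CJ}(ii). The measure $\dd\nu=\varphi w_0\,\dd\mu$ is finite by~\eqref{Psi}, and $W\in L^{1,\infty}(\nu)$ by~\eqref{weak}. Hence $W^\theta\in L^1(\nu)$ for all $\theta<1$, and for $q>p$
\[
\int w_0^{q'}\,(\varphi^{p-q}w)^{-\frac{1}{q-1}}\,\dd\mu=\int W^{\frac{p-1}{q-1}}(1+\log W)^{\frac2{q-1}}\,\dd\nu<\infty.
\]
By Corollary~\ref{cor:Dp}(ii), this shows that $\varphi^{p-q}w\in\D_q$.
\end{proof}

Finally, the endpoint $q=p$ fails on every manifold. We use the standard example of an integrable function whose maximal function is not locally integrable.

\begin{proposition}\label{prop:sharp}
Suppose $X=M$ and $1<p<\infty$, and consider the heat equation or a fractional problem. There exist $v\in\D_p$ and $f\in L^p(v)$ such that $\T_R^*f\notin L^p(w)$ for all $R>0$ and all $w\in\D_p$.
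\end{proposition}

\begin{proof}
The function $\Psi=\psi_1(o,\cdot\,)$ is locally integrable. By Lebesgue's differentiation theorem, there is $y_0$ such that $\int_{B(y_0,r)}\Psi\,\dd\mu\lesssim r^n$ for small $r$. Let
\[
f(y)=d(y,y_0)^{-n}\,|\log d(y,y_0)|^{-2}
\]
on a small punctured ball around $y_0$, and $f=0$ elsewhere. Summing over dyadic annuli, we get $\int f\Psi\,\dd\mu\lesssim\sum_{j\ge1}j^{-2}<\infty$. Put $v=\Psi(\varphi+f)^{1-p}$. Then, by~\eqref{Psi},
\[
\|\Psi v^{-1/p}\|_{p'}^{p'}=\int(\varphi+f)\Psi\,\dd\mu<\infty,\qquad\int f^pv\,\dd\mu\le\int f\Psi\,\dd\mu<\infty,
\]
so that $v\in\D_p$ and $f\in L^p(v)$.

Let $\tau$ be as in~\eqref{k}, or $\tau=t$ for the heat equation. Then $\eta_t([\tau,2\tau])$ is a positive constant. If $r=d(x,y_0)>0$ is small, choose $t\le R$ with $\tau=r^2$. The lower bound in~\eqref{gauss} gives
\[
\T_R^*f(x)\ge T_tf(x)\gtrsim r^{-n}\int_{B(y_0,r)}f\,\dd\mu\asymp r^{-n}|\log r|^{-1}.
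\]
Hence $\T_R^*f\notin L^1_{\mathrm{loc}}$. But $L^p(w)\subseteq L^1_{\mathrm{loc}}$ for every $w\in\D_p$, by H\"older's inequality and~\eqref{Psi}.
\end{proof}

Theorems~\ref{teo:weak} and~\ref{teo:size} and Proposition~\ref{prop:sharp} together prove Theorem~\ref{intro2}.

\end{document}
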